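\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[A wider second gap for self-shrinkers]
{A wider second gap for self-shrinkers with constant norm of the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete self-shrinker in $\mathbb R^{n+1}$ with polynomial volume growth and constant squared norm $S$ of the second fundamental form is a hyperplane, a round sphere or a generalized cylinder if $S\le 19/10$. The bound can be raised to $2$ if $n\le100$ or $f_4$ is constant, and to $2+3/(n-1)$ if $4\le n\le 25$. In $\mathbb R^5$ we classify the noncompact ones with no condition on $f_4$ or on the value of $S$.
\end{abstract}

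\maketitle

\section{Introduction}

\noindent
By Huisken's monotonicity formula \cite{Hu}, a mean curvature flow near a type I singularity is modeled on a solution that moves by homotheties. Such a solution is generated by a \emph{self-shrinker}, that is, an immersion $X:M^n\to\mathbb R^{n+1}$ with
\[
\vec H+X^{\perp}=0,
\]
where $\vec H$ is the mean curvature vector and $X^\perp$ is the normal component of $X$. We say that $X$ has \emph{polynomial volume growth} if $\operatorname{Vol}X^{-1}(B_r(0))\le Cr^d$ for some $C,d$ and all $r\ge1$. For complete self-shrinkers this is equivalent to properness, by Ding and Xin \cite{DX1} and Cheng and Zhou \cite{CZ}. It holds for the self-shrinkers that arise as blow-ups of compact flows \cite{CM}.

Let $\lambda_1,\dots,\lambda_n$ be the principal curvatures, and put $S=\sum_i\lambda_i^2$ and $f_k=\sum_i\lambda_i^k$. A conjecture of Cheng and Wei (see \cite{CWY}) states that a complete self-shrinker with constant $S$ is a hyperplane or one of the $S^k(\sqrt k)\times\mathbb R^{n-k}$, so that $S=0$ or $S=1$. For $n=2$ it was proved by Ding and Xin \cite{DX2} under polynomial volume growth, and by Cheng and Ogata \cite{CO} in general. For $n=3$, Cheng, Z. Li and Wei proved it when $f_4$ is constant \cite{CLW} and when $f_3$ is constant \cite{CLW2}. These extra hypotheses were removed in recent preprints of Fu and Yang \cite{FY} and of Guan and Zhao \cite{GZ}.

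\vskip2mm
\noindent{\bf Theorem A} (\cite{FY,GZ}){\bf .}
{\it If $X:M^3\to\mathbb R^4$ is a complete self-shrinker with constant $S$, then $S=0$ or $S=1$.}
\vskip2mm

In higher dimensions the known results are mostly gap theorems. Cheng and Wei \cite{CW} excluded $1<S\le10/7$ under polynomial volume growth. Cheng, Wei and Yano \cite{CWY} excluded $1<S<1.83379$ when $f_3$ is constant; see \cite{CFW3} for later work on constant $f_3$. With no further hypothesis, Cheng, F. Li and Wei excluded $1<S\le 7/5$ in \cite{CFW1}, and then obtained the following bound.

\vskip2mm
\noindent{\bf Theorem B} (\cite{CFW2}){\bf .}
{\it If $X:M^n\to\mathbb R^{n+1}$ is a complete self-shrinker with constant $S\le 8/5$, then $S=0$ or $S=1$.}
\vskip2mm

\noindent
To our knowledge $8/5$ is the best established bound for $n\ge4$, even for compact self-shrinkers. (A proof of the conjecture for proper self-shrinkers was announced in the preprint \cite{P}. We have not verified it and do not use it, and the later accounts in \cite{CFW2,GZ} do not list it among the known results.) We prove the following.

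\begin{theorem}\label{main}
Let $X:M^n\to\mathbb R^{n+1}$ be a complete self-shrinker with constant $S$, which has polynomial volume growth or bounded image. Suppose that one of the following conditions holds:
\begin{enumerate}
\item $S\le \frac{19}{10}$;
\item $S\le 2$ and $n\le 100$;
\item $S\le 2+\frac{3}{n-1}$ and $4\le n\le 25$;
\item $S\le 2$ and $f_4$ is constant.
\end{enumerate}
Then $S=0$ or $S=1$, and up to a rotation $X(M)$ is $\mathbb R^n$, $S^n(\sqrt n)$ or $S^k(\sqrt k)\times\mathbb R^{n-k}$ with $1\le k\le n-1$.
\end{theorem}

One step of the proof shows that, under polynomial volume growth, a noncompact counterexample to the conjecture produces a compact one of lower dimension. This takes the classification of \cite{CLW,FY,GZ} one dimension higher in the noncompact case.

\begin{theorem}\label{four}
Let $X:M^4\to\mathbb R^5$ be a complete self-shrinker with polynomial volume growth and constant $S$. If $M$ is noncompact, or if $S\le3$, then up to a rotation $X(M)$ is one of
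\begin{enumerate}
\item $\mathbb R^4$,
\item $S^k(\sqrt k)\times\mathbb R^{4-k}$ with $k=1,2,3$,
\item $S^4(2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The value $S=2$ corresponds to the value $2n$ in the second gap problem for minimal hypersurfaces of spheres \cite{PT}. Theorem \ref{main} reaches it for $n\le100$ and passes it for $4\le n\le25$. We do not reach it in all dimensions unless $f_4$ is constant. Moreover, unlike Theorems A and B, our theorems do not cover self-shrinkers that are both unbounded and nonproper.
\end{remark}

\begin{remark}
The proofs in \cite{CW,CFW1,CFW2} apply the drift Laplacian to combinations of $f_3$ and $f_4$. We work instead at a point farthest from the origin. The use of this point for the conjecture, and the trace identities that hold there, come from \cite{FY,GZ}, where the subsequent algebra is three-dimensional. The new ingredient is an estimate at this point that does not deteriorate with $n$. The passage to the compact case is a form of the dimension reduction argument for mean curvature flow (cf. \cite{Hu,W}). Theorem A is used only for Theorem \ref{four}.
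\end{remark}

\section{Preliminaries}

\noindent
Self-shrinkers are assumed to be connected and without boundary. Choose a local orthonormal frame $e_1,\dots,e_{n+1}$ along $X:M^n\to\mathbb R^{n+1}$ with $e_{n+1}$ normal. Tangent indices run from $1$ to $n$, and
\[
dX=\sum_i\omega_ie_i,\qquad de_{n+1}=-\sum_{i,j}h_{ij}\omega_je_i,\qquad H=\sum_ih_{ii},\qquad \vec H=He_{n+1}.
\]
We write $h_{ijk}$ and $h_{ijkl}$ for the first and second covariant derivatives of the second fundamental form $h$, the last index being the last derivative. By the Codazzi equations, both are symmetric in $i,j,k$. The Gauss equations are $R_{ijkl}=h_{ik}h_{jl}-h_{il}h_{jk}$.

The self-shrinker equation reads $H=-\langle X,e_{n+1}\rangle$. Differentiation gives
\begin{equation}\label{hessX}
\tfrac12(|X|^2)_{,k}=\langle X,e_k\rangle,\qquad \tfrac12(|X|^2)_{,kl}=\delta_{kl}-Hh_{kl},
\end{equation}
\begin{equation}\label{hessH}
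\sum_jh_{jjkl}=H_{,kl}=\sum_jh_{klj}\langle X,e_j\rangle+h_{kl}-H\sum_jh_{kj}h_{jl}.
\end{equation}
With $\mathcal L=\Delta-\langle X,\nabla\,\cdot\,\rangle$, Simons' identity is $\mathcal Lh_{ij}=(1-S)h_{ij}$. The next lemma collects known formulas; see \cite{CW,CLW}.

\begin{lemma}\label{formulas}
Let $X:M^n\to\mathbb R^{n+1}$ be a self-shrinker with constant $S$. At a point where $h_{ij}=\lambda_i\delta_{ij}$,
\begin{align}
\sum_{i,j,k}h_{ijk}^2&=S(S-1),\label{first}\\
\sum_{i,j,k,l}h_{ijkl}^2&=S(S-1)(S-2)+3\sum_{i,j,k}(\lambda_i^2-2\lambda_i\lambda_j)h_{ijk}^2,\label{second}\\
\sum_j\lambda_jh_{jjkk}&=-\sum_{i,j}h_{ijk}^2\qquad\text{for each }k.\label{hessS}
\end{align}
If $f_4$ is also constant, then
\begin{equation}\label{f4}
\sum_{i,j,k}(2\lambda_i^2+\lambda_i\lambda_j)h_{ijk}^2=(S-1)f_4.
\end{equation}
\end{lemma}

\begin{proof}
By Simons' identity, \eqref{first} is the equation $\mathcal LS=0$ and \eqref{f4} is $\mathcal Lf_4=0$. Equation \eqref{hessS} is $S_{,kk}=0$. Finally, \cite[Lemma 2.2]{CLW} states that
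\[
\frac12\mathcal L\sum_{i,j,k}h_{ijk}^2=\sum_{i,j,k,l}h_{ijkl}^2+(2-S)\sum_{i,j,k}h_{ijk}^2-3\sum_{i,j,k}(\lambda_i^2-2\lambda_i\lambda_j)h_{ijk}^2 .
\]
The left side vanishes by \eqref{first}, and \eqref{second} follows.
\end{proof}

We also need three standard results. The first is the maximum principle of Omori \cite{O}.

\begin{lemma}\label{omori}
Let $(M,g)$ be complete with sectional curvature bounded below, and let $u\in C^2(M)$ be bounded above. Then there is a sequence $\{p_t\}_{t\ge1}$ in $M$ with $|\nabla u|(p_t)\le 1/t$ and $\nabla^2u(p_t)\le g/t$.
\end{lemma}

The second follows from the interior estimates of Ecker and Huisken \cite{EH}, applied to the mean curvature flow $\sqrt{-2\tau}\,X$, whose curvature is uniformly bounded for $\tau\le-1/2$.

\begin{lemma}\label{derivatives}
On a properly immersed self-shrinker with bounded $S$, every covariant derivative of $h$ is bounded.
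\end{lemma}

The third is Breuning's compactness theorem \cite{B}.

\begin{lemma}\label{compactness}
Let $X_t:M_t^n\to\mathbb R^{n+1}$ be a sequence of proper immersions whose images meet a fixed ball. Suppose that, for every $r>0$ and $m\ge0$, the quantities $\operatorname{Vol}X_t^{-1}(B_r(0))$ and $\sup_{M_t}|\nabla^mh|$ are bounded independently of $t$. After passing to a subsequence, there are a proper immersion $X_\infty:M_\infty^n\to\mathbb R^{n+1}$ of a nonempty manifold, an exhaustion of $M_\infty$ by open sets $U_t$, and embeddings $\phi_t:U_t\to M_t$ such that $X_t\circ\phi_t\to X_\infty$ smoothly on compact sets.
\end{lemma}

\section{Proof of the main results}

\noindent
We first reduce the problem to compact self-shrinkers.

\begin{theorem}\label{reduction}
Let $X:M^n\to\mathbb R^{n+1}$ be a complete noncompact self-shrinker with polynomial volume growth and constant $S>0$. Then for some $k$ with $1\le k\le n-1$ there is a compact self-shrinker $Y:\Sigma^k\to\mathbb R^{k+1}$ with the same constant $S$. If $f_4$ is constant on $M$, then it is constant on $\Sigma$.
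\end{theorem}

\begin{proof}
By \cite{CZ}, $X$ is proper, so $|X|$ is unbounded. Write $v^\top$ for the tangential part of a vector $v$, and put $c=\sqrt{nS}$. Then $|X-X^\top|=|H|\le c$.

\vskip2mm
\noindent{\bf 1. A ray that stays close to $X(M)$.}
Choose $p$ with $|X(p)|>c$, and let $\gamma$ be the integral curve of $X^\top$ starting at $p$. Since $|X(\gamma(s))|\le e^s|X(p)|$ and $X$ is proper, $\gamma$ is defined for all $s\ge0$. We have
\[
\Big|\frac{d}{ds}\big(e^{-s}X(\gamma(s))\big)\Big|=e^{-s}|X^\top-X|\le ce^{-s}.
\]
Hence $e^{-s}X(\gamma(s))$ converges to a vector $v$, and $|X(\gamma(s))-e^sv|\le c$ for all $s\ge0$. Taking $s=0$ shows that $v\ne0$. Put $a=v/|v|$. For every $r\ge|v|$, the point $ra$ is then within distance $c$ of $X(M)$.

\vskip2mm
\noindent{\bf 2. Gaussian area along rays.}
For $y\in\mathbb R^{n+1}$, let $F(y)=\int_Me^{-|X-y|^2/2}$. We recall the monotonicity of $F$ along rays (cf. \cite{Hu,CM}). Put $\rho=e^{-|X-ry|^2/2}$. Since $\operatorname{div}y^\top=\langle\vec H,y\rangle=-\langle X^\perp,y\rangle$,
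\[
\operatorname{div}(\rho\,y^\top)=-\rho\big(\langle X-ry,y\rangle+r|y^\perp|^2\big).
\]
Properness and polynomial volume growth allow us to differentiate $F$ under the integral sign, and they show that this divergence integrates to zero. Therefore
\begin{equation}\label{mono}
\frac{d}{dr}F(ry)=\int_M\langle X-ry,y\rangle\rho=-r\int_M|y^\perp|^2\rho .
\end{equation}
In particular $F(y)\le F(0)$, and so
\begin{equation}\label{volume}
\operatorname{Vol}X^{-1}(B_1(y))\le e^{1/2}F(0)\qquad\text{for all }y\in\mathbb R^{n+1}.
\end{equation}
For $y=a$, the right side of \eqref{mono} is integrable over $0\le r<\infty$. Since $1/r$ is not integrable at infinity, there is a sequence $r_t\to\infty$ with
\begin{equation}\label{defect}
r_t^2\int_M|a^\perp|^2e^{-|X-r_ta|^2/2}\longrightarrow0.
\end{equation}

\vskip2mm
\noindent{\bf 3. The limit.}
By Step 1, \eqref{volume} and Lemma \ref{derivatives}, the immersions $X_t=X-r_ta$ satisfy the hypotheses of Lemma \ref{compactness}. Let $X_\infty:M_\infty\to\mathbb R^{n+1}$ be a connected component of the limit. It is proper, hence complete. It has the same constant $S$, and it has constant $f_4$ if $X$ does. It also inherits \eqref{volume}, so it has polynomial volume growth. Since
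\[
\vec H+X_t^\perp=-r_ta^\perp,
\]
\eqref{defect} shows that both $|\vec H+X_\infty^\perp|^2$ and $|a^\perp|^2$ have integral zero over every compact subset of $M_\infty$. Thus $X_\infty$ is a self-shrinker, and $a$ is tangent to it everywhere. As $S>0$, this forces $n\ge2$.

The unit vector field $a$ on $M_\infty$ is complete, and its flow identifies $M_\infty$ with $\Sigma\times\mathbb R$, where $\Sigma=\{\langle X_\infty,a\rangle=0\}$. Under this identification $X_\infty(q,s)=Y(q)+sa$, where $Y$ maps $\Sigma$ into the hyperplane orthogonal to $a$. So $Y$ is a complete self-shrinker of dimension $n-1$ with polynomial volume growth, and its nonzero principal curvatures are those of $X_\infty$.

If $\Sigma$ is noncompact, we repeat the construction. Each repetition lowers the dimension, and we have seen that the noncompact case cannot occur in dimension one. So we reach a compact self-shrinker after finitely many steps.
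\end{proof}

Next we treat bounded self-shrinkers. No volume growth condition is needed here.

\begin{theorem}\label{bounded}
Let $X:M^n\to\mathbb R^{n+1}$ be a complete self-shrinker with bounded image and constant $S>1$. Then
\begin{enumerate}
\item $S>\frac{19}{10}$;
\item $S>2$ if $n\le100$;
\item $S>2+\frac3{N-1}$ if $n\le N$ and $4\le N\le25$;
\item $S>2$ if $f_4$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The sectional curvature is bounded by the Gauss equations, so Lemma \ref{omori} applies to $|X|^2/2$. At each point $p_t$ of the resulting sequence, choose the normal so that $H\ge0$, and choose a frame in which $h_{ij}=\lambda_i\delta_{ij}$ with $\lambda_1\ge\dots\ge\lambda_n$. By \eqref{first} and \eqref{second}, the numbers $\lambda_i$, $h_{ijk}$ and $h_{ijkl}$ at $p_t$ are bounded. We pass to a subsequence along which they converge. For the rest of the proof these symbols, as well as $H$, denote the limits. The identities of Lemma \ref{formulas} hold for them.

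By \eqref{hessX}, $\langle X,e_k\rangle(p_t)\to0$ and $H\lambda_k\ge1$ for every $k$. Thus $H>0$ and
\[
\lambda_1\ge\dots\ge\lambda_n\ge\sigma,\qquad\text{where }\sigma=1/H.
\]
Put
\[
\mu=S-1>0,\qquad z_k=\sigma\lambda_k,\qquad x_k=\lambda_k^2-z_k=\lambda_k(\lambda_k-\sigma)\ge0 .
\]
Then $\sum_kz_k=1$ and $\sum_kx_k=\mu$. Since $z_j\ge\sigma^2$ for all $j$, we have
\begin{equation}\label{nsigma}
n\sigma^2\le1-z_k+\sigma^2\le1\qquad\text{for each }k.
\end{equation}
We estimate the numbers
\[
E_k=\sum_{i,j,l}h_{ijlk}^2
\]
from below, and their sum from above.

\vskip2mm
\noindent{\bf The lower estimate.}
Let $G_k=\sum_{i,j}h_{ijk}^2$. From \eqref{hessH} and \eqref{hessS},
\begin{equation}\label{traces}
\sigma\sum_jh_{jjkk}=-x_k,\qquad \sum_j\lambda_jh_{jjkk}=-G_k .
\end{equation}
Symmetry in the first three indices gives $E_k\ge h_{kkkk}^2+3\sum_{j\ne k}h_{jjkk}^2$. Hence, for any real numbers $P_1,\dots,P_n$, the Cauchy--Schwarz inequality yields
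\begin{equation}\label{cs}
3\Big(\sum_jP_jh_{jjkk}\Big)^2\le\Big(\sum_jP_j^2+2P_k^2\Big)E_k .
\end{equation}
With $P_j=\sigma$ we get
\begin{equation}\label{lower}
E_k\ge\frac{3H^2}{n+2}\,x_k^2 .
\end{equation}
The factor $3/(n+2)$ is the usual one for a trace of a symmetric $3$-tensor. Here it is offset by $H^2\ge n$, which is part of \eqref{nsigma}.

\vskip2mm
\noindent{\bf The upper estimate.}
By the symmetry of $h_{ijl}$, formula \eqref{second} can be written as
\[
\sum_kE_k=\sum_{i,j,l}\big(\mu-1+\Phi(\lambda_i,\lambda_j,\lambda_l)\big)h_{ijl}^2,
\]
where $\Phi(\alpha,\beta,\gamma)=\alpha^2+\beta^2+\gamma^2-2(\alpha\beta+\beta\gamma+\gamma\alpha)$. For $\alpha\ge\beta\ge\gamma\ge\sigma$,
\[
\Phi(\alpha,\beta,\gamma)=\alpha^2-4\alpha\gamma-(\beta-\gamma)(2\alpha-\beta+\gamma)\le\alpha(\alpha-4\sigma).
\]
Let $m_k$ be the sum of $h_{ijl}^2$ over the ordered triples with $\min\{i,j,l\}=k$. Each such triple contains $k$ in one of its three places, so
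\begin{equation}\label{masses}
0\le m_k\le3G_k,\qquad\sum_km_k=\mu S .
\end{equation}
Since $\lambda_k(\lambda_k-4\sigma)=x_k-3z_k$, we obtain
\begin{equation}\label{upper}
\sum_kE_k\le\sum_km_k(\mu-1+x_k-3z_k).
\end{equation}
Put $y=\max_k\lambda_k(\lambda_k-4\sigma)$ and $w=H\lambda_1$. Then \eqref{lower} and \eqref{upper} imply
\begin{equation}\label{combined}
\frac{3H^2}{n+2}\sum_kx_k^2\le\mu S(\mu-1+y).
\end{equation}
We also note that
\begin{equation}\label{w}
Hx_1=\lambda_1(w-1),\qquad\text{and}\qquad y\ge0\ \Longrightarrow\ w\ge4,\ \ y=\lambda_1^2\Big(1-\frac4w\Big).
\end{equation}
We now suppose that one of the four assertions fails, and derive a contradiction in each case.

\vskip2mm
\noindent{\bf Case 1: $S\le 19/10$.}
We claim that
\begin{equation}\label{claim}
E_k>m_k(\mu-1+x_k-3z_k)\qquad\text{whenever }m_k>0.
\end{equation}
Since $E_k\ge0$ for all $k$ and some $m_k$ is positive, this contradicts \eqref{upper}.

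Fix such a $k$ and write $m,x,z$ for $m_k,x_k,z_k$. Then $0<m\le\mu S\le1.71$ and $0\le x\le\mu<1$. Take $P_j=3\sigma+\lambda_j$ in \eqref{cs}. By \eqref{traces} and \eqref{masses},
\[
-\sum_jP_jh_{jjkk}=3x+G_k\ge\frac{9x+m}{3}>0 .
\]
In particular $E_k>0$, so \eqref{claim} holds if $x\le3z$.

Assume that $x>3z$. This means $\lambda_k>4\sigma$, that is, $\sigma^2<z/4$. Using $\sigma H=1$, $\lambda_k^2=x+z$ and \eqref{nsigma}, we find
\begin{align*}
\sum_jP_j^2+2P_k^2&=9n\sigma^2+6+S+18\sigma^2+12z+2(x+z)\\
&\le15+S+2x+5z+27\sigma^2\\
&\le17+2x+12z .
\end{align*}
Therefore
\[
E_k\ge\frac{(9x+m)^2}{3(17+2x+12z)} .
\]
On the other hand, since $\mu-1\le-\frac1{10}$ and $x<1$,
\begin{align*}
(\mu-1+x-3z)(17+2x+12z)&\le\big(x-\tfrac1{10}\big)(17+2x)+z(6x-52.2)-36z^2\\
&\le\big(x-\tfrac1{10}\big)(17+2x).
\end{align*}
So \eqref{claim} follows once we know that
\[
(9x+m)^2-3m\big(x-\tfrac1{10}\big)(17+2x)=(81-6m)x^2-32.4\,mx+m^2+5.1\,m
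\]
is positive. We have $81-6m>70$, and the quadratic $70x^2-32.4\,mx+m^2+5.1\,m$ in $x$ has discriminant
\[
m(769.76\,m-1428)<0\qquad\text{for }0<m\le1.71 .
\]
This proves \eqref{claim}.

\vskip2mm
\noindent{\bf Case 2: $S\le2$ and $n\le100$.}
The left side of \eqref{combined} is positive and $\mu\le1$, so $y>0$. Keeping only the term $k=1$ in \eqref{combined} and using \eqref{w} and $\mu S\le2$, we get
\[
w(w-1)^2\le\frac{2(n+2)}3(w-4)\le68(w-4).
\]
With $s=w-4\ge0$ this says $s^3+10s^2-35s+36\le0$. That is impossible, because $35^2<4\cdot10\cdot36$.

\vskip2mm
\noindent{\bf Case 3: $S\le2+\frac3{N-1}$, $n\le N$ and $4\le N\le25$.}
The bound on $S$ is equivalent to $(N+2)(\mu-1)\le3\mu$. Hence \eqref{combined} gives
\begin{equation}\label{case3}
H^2\sum_kx_k^2\le\mu^2S+\frac{N+2}{3}\,\mu S\,y .
\end{equation}
We apply H\"older's inequality to $x_k=\big(x_k^2\cdot\lambda_k\cdot(\lambda_k-\sigma)\big)^{1/3}$ and use $n\ge H^2/S$:
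\[
\mu^3\le\Big(\sum_kx_k^2\Big)H(H-n\sigma)=(H^2-n)\sum_kx_k^2\le\frac{\mu}{S}\,H^2\sum_kx_k^2 .
\]
Thus $H^2\sum_kx_k^2\ge\mu^2S$. By \eqref{case3} we have $y\ge0$, and so $w\ge4$. Moreover $H^2<nS\le NS$, since $H^2=nS$ would make all $\lambda_k$ equal and give $w=S\le3$.

Keep only the term $k=1$ in \eqref{case3} and divide by $\lambda_1^2=w^2/H^2$. By \eqref{w},
\begin{equation}\label{case3b}
(w-1)^2<\frac{N(\mu S)^2}{16}+\frac{N+2}{3}\,\mu S\Big(1-\frac4w\Big).
\end{equation}
Now
\[
\sqrt N\,\mu S\le\sqrt N\Big(2+\frac9{N-1}+\frac9{(N-1)^2}\Big).
\]
The right side is a series in powers of $N$ with positive coefficients, so it is a convex function of $\log N$. It equals $12$ at $N=4$ and $765/64<12$ at $N=25$. It follows that
\[
\sqrt N\,\mu S\le12,\qquad\frac{N+2}{3}\,\mu S\le\frac{4(N+2)}{\sqrt N}<24 .
\]
Since $24(1-4/w)\le6(w-4)$, inequality \eqref{case3b} gives $(w-1)^2<9+6(w-4)$. This says $(w-4)^2<0$, a contradiction.

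\vskip2mm
\noindent{\bf Case 4: $S\le2$ and $f_4$ is constant.}
By Case 2 we may assume $n\ge4$. Then \eqref{lower} and $H^2\ge n$ give $E_k\ge2x_k^2$. We write
\[
3(\lambda_i^2-2\lambda_i\lambda_j)=\tfrac32(2\lambda_i^2+\lambda_i\lambda_j)-\tfrac{15}2\lambda_i\lambda_j .
\]
Since $\lambda_i\lambda_j\ge\sigma^2$ and $S\le2$, formulas \eqref{first}, \eqref{second} and \eqref{f4} yield
\[
\sum_kE_k\le\tfrac32\,\mu f_4-\tfrac{15}2\,\sigma^2\mu S .
\]
Furthermore,
\[
f_4=\sum_k(x_k+z_k)^2\le\tfrac43\sum_kx_k^2+4\sum_kz_k^2=\tfrac43\sum_kx_k^2+4\sigma^2S .
\]
Consequently
\[
2\sum_kx_k^2\le\sum_kE_k\le2\mu\sum_kx_k^2-\tfrac32\,\sigma^2\mu S,
\]
which is impossible because $0<\mu\le1$.
\end{proof}

\vskip2mm
\noindent{\it Proof of Theorem \ref{main}.}
By \eqref{first}, either $S=0$ or $S\ge1$. Suppose that $S>1$. If $X(M)$ is bounded, each of the conditions (1)--(4) contradicts the corresponding assertion of Theorem \ref{bounded}, with $N=n$ in (3).

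Otherwise $M$ is noncompact and has polynomial volume growth. Theorem \ref{reduction} then gives a compact self-shrinker of dimension less than $n$ with the same constant $S$, and with constant $f_4$ under condition (4). Applying Theorem \ref{bounded} to it, again with $N=n$ in (3), gives a contradiction.

Thus $S=0$ or $S=1$. If $S=0$, then $X(M)$ is a hyperplane through the origin. If $S=1$, then $h_{ijk}=0$ by \eqref{first}, so $X(M)$ is congruent to some $S^k(r)\times\mathbb R^{n-k}$ with $1\le k\le n$ by Lawson's theorem \cite{L}. The self-shrinker equation forces the axis to pass through the origin and $r=\sqrt k$.
\hfill$\square$

\vskip3mm
\noindent{\it Proof of Theorem \ref{four}.}
The case $S\le3$ is Theorem \ref{main}(3) with $n=4$. Let $M$ be noncompact and suppose that $S>3$. Theorem \ref{reduction} gives a compact self-shrinker $\Sigma^k$ with $k\le3$ and the same constant $S$. Then $\Sigma^k\times\mathbb R^{3-k}$ is a complete self-shrinker in $\mathbb R^4$ with constant $S>3$, contrary to Theorem A.
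\hfill$\square$

\end{document}
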